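\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xzero}{\widehat{x}^{(0)}}
\newcommand{\xone}{\widehat{x}^{(1)}}
\newcommand{\Zf}{\mathcal{Z}_f}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Randomized Subspace Methods without Duality:\\
A Short Proof of the Recovery Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth convex program with ridge regularization can be solved approximately by minimizing over a subspace and then taking one gradient step. Lacotte and Pilanci bounded the error of this estimator through Fenchel duality. We give a short primal proof of their theorem, with the same hypothesis, the same constant and the same restricted singular value. The squared error is at most the Bregman divergence of the loss, divided by the regularization parameter, at the projection of the solution onto the subspace. The constant in the theorem then bounds the slope of the square root of that function in directions orthogonal to the subspace. The only facts used about the loss are that it lies above its tangents and that it satisfies the descent inequality. The argument also covers the iterative method and arbitrary regularization.
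\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{odels} with very many features are often fitted by searching only a small subspace of the parameters. We study how much is lost in doing so for the program
\begin{align}
\label{eq:primal}
x^* := \argmin_{x\in\R^d}\Big\{F(x) := f(Ax)+\frac{\lambda}{2}\|x\|^2\Big\},
\end{align}
with data $A\in\R^{n\times d}$, a smooth convex loss $f$ and $\lambda>0$. A matrix $S\in\R^{d\times m}$, usually random, specifies the subspace. One computes
\begin{align}
\label{eq:sketch}
\alpha^*\in\argmin_{\alpha\in\R^m}F(S\alpha),
\end{align}
and tries to recover $x^*$ from $\alpha^*$.

Zhang et al.~\cite{zhang} proposed, for a closely related sketched program, to recover $x^*$ from the gradient of the loss at the sketched solution. Wang et al.~\cite{wang} interpreted that procedure as a Hessian sketch of the dual. For~\eqref{eq:sketch}, Lacotte, Pilanci and Pavone~\cite{lpp} obtained a deterministic bound on the recovery error, valid for every $S$. Lacotte and Pilanci~\cite{lp} refined it to include a comparison with the error of $S\alpha^*$. The refined bound is the main theorem of~\cite{lp} and underlies its guarantees for adaptive embeddings and kernels. Both papers compare the solutions of two Fenchel dual programs, and we know of no other published proof. Here \emph{we prove the theorem by comparing the values of one convex function at three primal points.}

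The tools are old. A nonnegative smooth function controls its own gradient, and consequently has a Lipschitz square root. This goes back to Glaeser~\cite{glaeser}, is standard in optimization~\cite[Theorem~2.1.5]{nesterov}, and is used in learning theory in~\cite{srebro,zhou}. Comparing a subspace minimizer with the projection of the true solution is the idea of C\'ea's lemma~\cite{cea}. Improving a subspace solution by one fixed-point step is known in numerical analysis as Sloan iteration~\cite{sloan}. Our contribution is the way these ideas combine to give the bound of~\cite{lp}.

\subsection{Notations and assumptions}

Norms are Euclidean for vectors and spectral for matrices. We write $P_S$ for the orthogonal projector onto $\range(S)$, and $P_S^\perp:=I-P_S$. The loss $f:\R^n\to\R$ is convex and differentiable, and $\nabla f$ is $\mu$-Lipschitz with $\mu>0$. Integrating $\nabla f$ along a segment gives the descent inequality
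\begin{align}
\label{eq:descent}
f(w+v)\le f(w)+\langle\nabla f(w),v\rangle+\frac{\mu}{2}\|v\|^2 .
\end{align}
Since $F$ is strongly convex, it has a unique minimizer on each affine subspace.

Put $z^*:=\nabla f(Ax^*)$ and $f^*(z):=\sup_w\{\langle z,w\rangle-f(w)\}$. The restricted singular value of~\cite{lp} is
\begin{align}
\Zf:=\sup\big\{\|P_S^\perp A^\top\Delta\| \;:\; \Delta=t(y-z^*),\ t\ge0,\ y\in\dom f^*,\ \|\Delta\|\le1\big\}.
\end{align}
(In~\cite{lp}, $z^*$ is introduced as the dual solution. Appendix~\ref{app:dual} checks that it is the same vector.) The conjugate serves only to define $\Zf$. Every gradient $z=\nabla f(w)$ lies in $\dom f^*$, because the supremum defining $f^*(z)$ is attained at $w$. Hence
\begin{align}
\label{eq:Z}
\big\|P_S^\perp A^\top(\nabla f(w)-z^*)\big\|\le\Zf\,\|\nabla f(w)-z^*\|\qquad\text{for all }w\in\R^n .
\end{align}

\section{An overview of our contributions}

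\subsection{The two estimators}

Let $G(x):=-\lambda^{-1}A^\top\nabla f(Ax)$. The zero-order and first-order estimators are
\begin{align}
\xzero:=S\alpha^*,\qquad \xone:=G(\xzero).
\end{align}
As $\nabla F(x)=\lambda(x-G(x))$, the stationarity conditions $\nabla F(x^*)=0$ and $S^\top\nabla F(\xzero)=0$ read
\begin{align}
\label{eq:stationary}
G(x^*)=x^*,\qquad P_S\xone=\xzero .
\end{align}

\subsection{Main contribution}

We subtract from $f$ its tangent at $Ax^*$, and set
\begin{align}
D(w):=f(w)-f(Ax^*)-\langle z^*,w-Ax^*\rangle,\qquad h(x):=\frac{D(Ax)}{\lambda}.
\end{align}
Both functions are convex and nonnegative, and $h(x^*)=0$. We prove the following form of~\cite[Theorem~1]{lp}.

\begin{theorem}[Recovery bound]
\label{thm:main}
Let $S\in\R^{d\times m}$ be arbitrary, let $\alpha^*$ be any solution of~\eqref{eq:sketch}, and put $\theta:=\sqrt{\mu/(2\lambda)}\,\Zf$. If $\lambda\ge2\mu\Zf^2$, that is, if $4\theta^2\le1$, then
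\begin{align}
\label{eq:main}
\|\xone-x^*\|\;\le\;\sqrt{h(P_Sx^*)}\;\le\;\theta\,\|P_S^\perp x^*\|\;\le\;\theta\,\min\big\{\|x^*\|,\ \|\xzero-x^*\|\big\}.
\end{align}
\end{theorem}

The two ends of~\eqref{eq:main}, divided by $\|x^*\|$, are exactly the statement in~\cite{lp}. The quantity $\theta\|P_S^\perp x^*\|$ also occurs in the proof given there. The intermediate bound $\sqrt{h(P_Sx^*)}$ does not, and it is what makes the proof short.

\subsection{Comparison to the existing proof}

The proof in~\cite{lp} first establishes strong duality and the Karush--Kuhn--Tucker conditions for both programs, using~\cite[Corollary~31.2.1 and Theorem~31.3]{rockafellar}. It then subtracts two optimality conditions for subgradients of $f^*$, pairs the result with the dual error, and invokes the strong convexity of $f^*$. This leaves an inequality with the unknown dual error on both sides. That error is removed by an absorption step, the Cauchy--Schwarz and arithmetic--geometric mean inequalities, and a cancellation.

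Our proof needs no dual program, no subgradient and no regularity property of $f^*$. It also avoids cocoercivity of $\nabla f$, the primal equivalent of the strong convexity of $f^*$. No cross term arises, so nothing has to be absorbed. The two orthogonal components of the error are bounded by $h(P_Sx^*)-h(\xzero)$ and by $h(\xzero)$, and the bounds are added. The hypothesis on $\lambda$ is used only in the first inequality of~\eqref{eq:main}, and the constant $\theta$ comes only from the second.

\subsection{Additional consequences}

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:ext}, which is not needed for it, shows that the same lines apply to affine subspaces and to every $\lambda>0$. It also shows that the threshold $2\mu\Zf^2$ cannot be lowered, and derives the guarantees for adaptive random embeddings.

\section{Smooth, convex optimization in a fixed subspace}
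\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $h$ controls its gradient orthogonally to the subspace.}
The function $D$ differs from $f$ by an affine function, so it satisfies~\eqref{eq:descent}. Therefore
\[
0\le D\Big(w-\frac1\mu\nabla D(w)\Big)\le D(w)-\frac{1}{2\mu}\|\nabla D(w)\|^2 .
\]
Since $\nabla D=\nabla f-z^*$ and $\nabla h(x)=\lambda^{-1}A^\top\nabla D(Ax)$, inequality~\eqref{eq:Z} gives, for every $x$,
\begin{align}
\label{eq:slope}
\|P_S^\perp\nabla h(x)\|^2\le\frac{\Zf^2}{\lambda^2}\cdot2\mu\,D(Ax)=4\theta^2\,h(x).
\end{align}

\emph{Step 2: the error is a gradient of $h$.}
We have $\nabla h(x)=G(x^*)-G(x)$. By~\eqref{eq:stationary}, the vector $g:=\nabla h(\xzero)$ equals $x^*-\xone$, and $P_Sg=P_Sx^*-\xzero$. Convexity of $h$, followed by~\eqref{eq:slope} with $4\theta^2\le1$, yields
\begin{align}
\label{eq:tangent}
h(P_Sx^*)\;\ge\;h(\xzero)+\langle g,P_Sg\rangle\;\ge\;\|P_S^\perp g\|^2+\|P_Sg\|^2\;=\;\|\xone-x^*\|^2 .
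\end{align}

\emph{Step 3: $\sqrt h$ has slope at most $\theta$ from $x^*$ to $P_Sx^*$.}
Let $v:=P_S^\perp x^*$ and $\varepsilon>0$. By~\eqref{eq:slope}, the function $\varphi(t):=\sqrt{h(x^*-tv)+\varepsilon}$ satisfies
\[
\varphi'(t)=-\frac{\langle P_S^\perp\nabla h(x^*-tv),\,v\rangle}{2\varphi(t)}\le\theta\,\|v\| .
\]
So $\sqrt{h(P_Sx^*)}\le\varphi(1)\le\sqrt\varepsilon+\theta\|v\|$, and we let $\varepsilon\to0$. Finally, $\|v\|$ is the distance from $x^*$ to $\range(S)$, which contains both $0$ and $\xzero$. This gives the last inequality of~\eqref{eq:main}.
\end{proof}

\section{Smooth, convex optimization in affine and random subspaces}
\label{sec:ext}

\subsection{Iterative method and arbitrary regularization}

\begin{proposition}[Affine subspaces]
\label{prop:affine}
Let $\lambda>0$ and $\bar x\in\R^d$ be arbitrary, and let $u$ minimize $F$ over $\bar x+\range(S)$. Then
\begin{align}
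\label{eq:affine}
\|G(u)-x^*\|\le\max\{\theta,\,2\theta^2\}\cdot\|P_S^\perp(\bar x-x^*)\| .
\end{align}
\end{proposition}

\begin{proof}
Let $v:=P_S^\perp(x^*-\bar x)$, so that $p:=x^*-v$ lies in $\bar x+\range(S)$. Let $g:=\nabla h(u)=x^*-G(u)$. Stationarity gives $P_SG(u)=P_Su$, whence $P_Sg=P_S(x^*-u)=p-u$. By convexity, $\|P_Sg\|^2\le h(p)-h(u)$, and in particular $h(u)\le h(p)$. Adding~\eqref{eq:slope} at $u$, we get
\[
\|g\|^2\le h(p)+(4\theta^2-1)\,h(u)\le\max\{1,4\theta^2\}\,h(p).
\]
Steps~1 and~3 did not use the hypothesis on $\lambda$, and Step~3 applies to any $v$ orthogonal to $\range(S)$. Thus $\sqrt{h(p)}\le\theta\|v\|$.
\end{proof}

Each round of Algorithm~2 in~\cite{lp} replaces the current iterate $\bar x$ by $G(u)$, starting from $0$. When $\lambda\ge2\mu\Zf^2$, Proposition~\ref{prop:affine} bounds the error after $T$ rounds by $\theta^T\|x^*\|$, which is the deterministic guarantee of~\cite[Theorem~7]{lp}. It also shows that the iteration converges linearly under the weaker condition $\lambda>\mu\Zf^2$.

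\begin{example}[Sharpness]
Take $A=\mathrm{diag}(1,1,a)$ with $0<a\le1$, $S=e_1$ and $f(w)=\frac\mu2\|w-e_3\|^2$. Then $\Zf=1$, $\xzero=0$, $x^*=\frac{\mu a}{\lambda+\mu a^2}e_3$ and $\xone=\frac{\mu a}{\lambda}e_3$. Hence
\[
\|\xone-x^*\|=2a^2\theta^2\|x^*\|,\qquad \sqrt{h(P_Sx^*)}=a\theta\|x^*\|,\qquad \|P_S^\perp x^*\|=\|x^*\| .
\]
For $a=1$, the chain~\eqref{eq:main} consists of equalities when $\lambda=2\mu\Zf^2$. For every smaller $\lambda$ it fails, and~\eqref{eq:affine} with $\bar x=0$ is an equality. Letting $a\to0$ shows that the intermediate bound can improve on $\theta\|P_S^\perp x^*\|$ by an arbitrarily large factor.
\end{example}

\subsection{Adaptive random embeddings}

Let $\sigma_1\ge\dots\ge\sigma_\rho>0$ be the nonzero singular values of $A$. Set $\tau_k:=(\sum_{j>k}\sigma_j^2)^{1/2}$ and $R_k(A):=\sigma_{k+1}+\tau_k/\sqrt k$. As in~\cite[Theorem~2]{lp}, the deterministic bound combines with published results on low-rank approximation.

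\begin{corollary}[High-probability bounds]
\label{cor:random}
Let $S=A^\top\widetilde S$ with $\widetilde S\in\R^{n\times m}$, in one of the following settings.
\begin{enumerate}
\item The entries of $\widetilde S$ are i.i.d.\ centered Gaussian, and $m=2k$ with $1\le k\le\rho/2$. Put $c=26$ and $\eta=6e^{-k}$.
\item The matrix $\widetilde S$ is a subsampled randomized Hadamard transform, $n$ is a power of two, $2\le k<\rho$, and $19(\sqrt k+4\sqrt{\log n})^2\log(kn)\le m\le n$. Put $c=5$ and $\eta=5/n$.
\end{enumerate}
If $\lambda\ge2\mu c^2R_k^2(A)$, then with probability at least $1-\eta$,
\[
\|\xone-x^*\|\le c\sqrt{\frac{\mu}{2\lambda}}\;R_k(A)\,\min\big\{\|x^*\|,\ \|\xzero-x^*\|\big\}.
\]
\end{corollary}

The constants are checked in Appendix~\ref{app:random}.

\section{Conclusion}

The recovery bound of Lacotte and Pilanci follows from one inequality, $\|P_S^\perp\nabla h\|^2\le4\theta^2h$, used twice. At $\xzero$, together with a tangent to $h$, it bounds the error by $\sqrt{h(P_Sx^*)}$. Along the segment from $x^*$ to $P_Sx^*$, it bounds that quantity by $\theta\|P_S^\perp x^*\|$.

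\appendices

\section{Analysis of adaptive embeddings: proof of Corollary~\ref{cor:random}}
\label{app:random}

Let $E:=\|P_S^\perp A^\top\|$. Since $\Zf\le E$, Theorem~\ref{thm:main} reduces the claim to $\mathbb{P}\{E>cR_k(A)\}\le\eta$.

\emph{Gaussian embeddings.} Let $m=k+p\le\min\{n,d\}$ with $k,p\ge2$. Theorem~10.6 of~\cite{hmt} states that
\[
\mathbb{E}\,E\le\Big(1+\sqrt{\tfrac{k}{p-1}}\Big)\sigma_{k+1}+\frac{e\sqrt{k+p}}{p}\,\tau_k .
\]
For $p\ge4$, Corollary~10.9 of~\cite{hmt} gives, with probability at least $1-6e^{-p}$,
\[
E\le\Big(1+17\sqrt{1+\tfrac kp}\Big)\sigma_{k+1}+\frac{8\sqrt{k+p}}{p+1}\,\tau_k .
\]
Take $p=k$. If $k\ge4$, the second bound is at most $26R_k(A)$. If $k\in\{2,3\}$, the first is at most $4R_k(A)$, and Markov's inequality bounds the failure probability by $4/26<6e^{-3}\le\eta$. If $k=1$, then $\eta>1$.

\emph{Hadamard embeddings.} We use Theorem~2.1 of~\cite{bg} with its parameters set to $C=1$ and $\varepsilon=6/19$. For $0<\delta<1$, $2\le k<\rho$ and $19(\sqrt k+\sqrt{8\log(n/\delta)})^2\log(k/\delta)\le m\le n$, it states that, with probability at least $1-5\delta$,
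\[
E\le\bigg(4+\sqrt{\frac{3\log(n/\delta)\log(\rho/\delta)}{m}}\bigg)\sigma_{k+1}+\sqrt{\frac{3\log(\rho/\delta)}{m}}\;\tau_k .
\]
Take $\delta=1/n$. Since $\rho\le n$, $m\ge12\log^2n$ and $m\ge6k\log n$, the right-hand side is at most $5R_k(A)$. \qed

\section{Agreement of the two definitions of $z^*$}
\label{app:dual}

In~\cite{lp}, $z^*$ denotes the minimizer of $f^*(z)+\frac1{2\lambda}\|A^\top z\|^2$. Testing the supremum in $f^*(z)$ at $w=Ax^*$ gives
\[
f^*(z)+\frac1{2\lambda}\|A^\top z\|^2\;\ge\;\frac1{2\lambda}\|A^\top z+\lambda x^*\|^2-F(x^*)\;\ge\;-F(x^*).
\]
The first inequality is an equality exactly when $z=\nabla f(Ax^*)$. For that $z$ the second is an equality too, by~\eqref{eq:stationary}. So $\nabla f(Ax^*)$ is the unique minimizer, and our $\Zf$ coincides with that of~\cite{lp}. \qed

\begin{thebibliography}{99}

\bibitem{zhang} L.~Zhang, M.~Mahdavi, R.~Jin, T.~Yang, and S.~Zhu, ``Recovering the optimal solution by dual random projection,'' in \emph{Conference on Learning Theory}, 2013, arXiv:1211.3046.

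\bibitem{wang} J.~Wang, J.~D. Lee, M.~Mahdavi, M.~Kolar, and N.~Srebro, ``Sketching meets random projection in the dual: A provable recovery algorithm for big and high-dimensional data,'' arXiv:1610.03045, 2016.

\bibitem{lpp} J.~Lacotte, M.~Pilanci, and M.~Pavone, ``High-dimensional optimization in adaptive random subspaces,'' in \emph{Advances in Neural Information Processing Systems 32}, 2019, arXiv:1906.11809.

\bibitem{lp} J.~Lacotte and M.~Pilanci, ``Adaptive and oblivious randomized subspace methods for high-dimensional optimization: Sharp analysis and lower bounds,'' arXiv:2012.07054, 2020.

\bibitem{glaeser} G.~Glaeser, ``Racine carr\'ee d'une fonction diff\'erentiable,'' \emph{Annales de l'Institut Fourier}, vol.~13, no.~2, 1963.

\bibitem{nesterov} Y.~Nesterov, \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem{srebro} N.~Srebro, K.~Sridharan, and A.~Tewari, ``Optimistic rates for learning with a smooth loss,'' arXiv:1009.3896, 2010.

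\bibitem{zhou} L.~Zhou, Z.~Dai, F.~Koehler, and N.~Srebro, ``Uniform convergence with square-root Lipschitz loss,'' arXiv:2306.13188, 2023.

\bibitem{cea} J.~C\'ea, ``Approximation variationnelle des probl\`emes aux limites,'' \emph{Annales de l'Institut Fourier}, vol.~14, no.~2, 1964.

\bibitem{sloan} I.~H. Sloan, ``Improvement by iteration for compact operator equations,'' \emph{Mathematics of Computation}, vol.~30, 1976.

\bibitem{rockafellar} R.~T. Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{hmt} N.~Halko, P.-G. Martinsson, and J.~A. Tropp, ``Finding structure with randomness: Probabilistic algorithms for constructing approximate matrix decompositions,'' \emph{SIAM Review}, vol.~53, no.~2, 2011. Constants as in arXiv:0909.4061.

\bibitem{bg} C.~Boutsidis and A.~Gittens, ``Improved matrix algorithms via the subsampled randomized Hadamard transform,'' \emph{SIAM Journal on Matrix Analysis and Applications}, vol.~34, no.~3, 2013, arXiv:1204.0062.

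\end{thebibliography}

\end{document}
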